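\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theoWV}{Theorem (Wiman--Valiron)}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Gibbs states, Wigner distributions and\\
Hudson's theorem at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Wigner distribution of $e^{-\beta H}$, where $H=-d^2/dx^2+V$, is shown
to be non-negative if and only if $V$ is a polynomial of degree at most two.
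The potential is only assumed to be locally integrable and bounded below,
and positivity is only required for one value of $\beta$. Thus no
temperature, however high, removes the Wigner negativity of an anharmonic
oscillator. Negativity at every temperature is also proved for a quartic
oscillator coupled bilinearly to any number of other degrees of freedom, in
particular for all finite $\varphi^4$ lattices.
\end{abstract}

\section{Introduction}

\subsection{Thermal states}

A quantum system with Hamiltonian $H=-\Delta+V$ on $L^2(\R^d)$, in
equilibrium at inverse temperature $\beta$, is described by the operator
$e^{-\beta H}$. If $K_\beta$ denotes its integral kernel, its \emph{Wigner
distribution} is
\begin{equation}\label{eq:W}
  W_\beta(x,p):=\frac1{\pi^d}\int_{\R^d}K_\beta(x+h,x-h)\,e^{-2ih\cdot p}\,dh .
\end{equation}
Only the sign of $W_\beta$ will matter, so we do not divide by the trace. We
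do not need the trace to be finite either, and periodic or decaying
potentials are allowed.

Wigner introduced his distribution in 1932~\cite{Wigner} for the study of
these very states. He expanded it in powers of Planck's constant, the leading
term being the Boltzmann weight $e^{-\beta(|p|^2+V(x))}$. For the harmonic
potential $V(x)=\omega^2x^2$ on the line, Mehler's formula gives
\begin{equation}\label{eq:Mehler}
  W_\beta(x,p)=\frac1{2\pi\cosh\beta\omega}
  \exp\Bigl(-\frac{\tanh\beta\omega}{\omega}\,(p^2+\omega^2x^2)\Bigr),
\end{equation}
which is positive, as is its limit for $\omega=0$. One might therefore expect
$W_\beta$ to be a true probability density, up to normalization, whenever $V$
is smooth and the temperature is high.

\subsection{Positivity of Wigner distributions}

For pure states the question of the sign was answered by
Hudson~\cite{Hudson}: only Gaussian wave functions have a non-negative Wigner
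distribution. A ground state determines its potential up to a constant. So at
zero temperature, positivity forces $V$ to be quadratic.

The corresponding problem for mixed states also goes back to Hudson. It is
harder, because mixing can hide the negative values, and many non-Gaussian
mixed states have a non-negative distribution. In~\eqref{eq:Mehler}, for
example, every excited state contributes a function that changes sign.

\subsection{Outline of the results}

Hudson's theorem was extended to several variables by Soto and
Claverie~\cite{SC} and to generalized functions by Janssen~\cite{Janssen}.
Mixed states were studied by Br\"ocker and Werner~\cite{BW}, by Mandilara,
Karpov and Cerf~\cite{MKC}, and recently by Cerf \emph{et al.}~\cite{Cerf}.
These works give counterexamples, bounds and convex structure, but do not
decide the case of a Gibbs state. For $W_\beta$ itself, Amour, Jager and
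Nourrigat~\cite{AJN} proved symbol estimates, and Gil de Oliveira and Ozorio
de Almeida~\cite{GO} developed semiclassical approximations. Negative values
have been observed numerically for particular wells and temperatures, for
instance by Liu \emph{et al.}~\cite{Liu}. In related settings, quantum
features do disappear exactly. Di\'osi and Kiefer~\cite{DK} showed that
decoherence makes the Wigner distribution of a free particle positive in
finite time. Above a finite temperature, the Gibbs states of local spin
systems are separable (Bakshi \emph{et al.}~\cite{BLMT}), and those of local
fermionic systems are mixtures of Gaussian states (Ramkumar \emph{et
al.}~\cite{RCTJ}). We know of no earlier result that decides the sign of
$W_\beta$ at high temperature, even for $V(x)=x^4$.

We solve Hudson's problem for the thermal states of one degree of freedom.
Theorem~\ref{theo:main} in \S\ref{sec:main} states that, for any given
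$\beta$, the distribution $W_\beta$ is non-negative only for the quadratic
potentials. In higher dimension we do not obtain a full classification.
Theorem~\ref{theo:quartic} in \S\ref{sec:several} proves negativity at every
temperature for a class of systems that contains the $\varphi^4$ lattices.
Since Gaussian states have positive distributions, none of these anharmonic
Gibbs states is a mixture of Gaussian states, in contrast with the fermionic
case.

The proof treats the heat kernel as a curve $F$ in a Hilbert space, solving
$F''=(V-H)F$. Positivity first forces $V$ to be analytic, and then makes
$\norm{F}$ increase along vertical lines in the complex plane. The central
observation (Lemma~\ref{lemm:vertical}) is that $V$ drops out of the equation
for the Wronskians of $F$. Together with the monotonicity, this bounds the
energy and the curvature of $F$ in the complex domain without any knowledge
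of $V$ there.

The other tools are classical. The use of the ridge property of
characteristic functions, combined with Wiman--Valiron theory, comes from the
work surrounding Marcinkiewicz's theorem~\cite{LO,Lukacs}. In
Lemma~\ref{lemm:analytic} we use distance-weighted norms, as in Friedman's
proof of analytic regularity~\cite{Friedman}, and a scale of norms in the
manner of Ovsyannikov. Analytic continuation by means of a wave equation,
used in \S\ref{sec:several}, is a device of Lewy and
Garabedian~\cite{Garabedian}.

\section{Functional setting}

\subsection{The heat kernel as a curve}

Until \S\ref{sec:several} we take $d=1$. The potential
$V\in L^1_{\rm loc}(\R)$ is real and bounded below, and $H$ is defined as a
form sum. A function $g$ in its domain has a locally absolutely continuous
derivative, and $Hg=-g''+Vg$. Replacing $V(x)$ by
$\frac\beta4V(\frac{\sqrt\beta}2x)+\text{const}$, we may assume that
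\[
  \beta=4,\qquad V\ge1 .
\]
By the Feynman--Kac formula (see~\cite[\S B.7]{Simon}), the kernel $K_t$ is
continuous and symmetric, and
\begin{equation}\label{eq:Gauss}
  0<K_t(x,x')\le(4\pi t)^{-d/2}e^{-|x-x'|^2/4t}.
\end{equation}
The same facts hold in any dimension for polynomials $V\ge 1$.

We write $\norm{\cdot}$ and $\scal\cdot\cdot$ for the norm and inner product
of $L^2(\R)$ or of its tensor square, the inner product being linear in the
first variable. Put $F_t(x):=K_t(x,\cdot)\in L^2(\R)$ and $F:=F_2$. Then
$F_{s+t}=e^{-sH}F_t$, and
\begin{equation}\label{eq:F}
  K_4(x,x')=\scal{F(x)}{F(x')},\qquad e^HF=F_1,\qquad
  \norm{F_1(x)}\le1,\qquad\norm{HF_1(x)}\le1 .
\end{equation}
Here and below, functions of $H$ act on the \emph{value} $F_t(x)$. For
$g\in L^2$ we have $\scal g{F_t(x)}=(e^{-tH}g)(x)$, so that
\begin{equation}\label{eq:ODE}
  F_t''(x)=(V(x)-H)F_t(x)
\end{equation}
in the weak sense. Since $F_t$ and $HF_t=He^{-tH/2}F_{t/2}$ are norm
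continuous, the integrated form of~\eqref{eq:ODE} holds in norm, and $F_t$ is
of class $C^1$.

\subsection{The ridge property}

Let $\psi(h)=\int e^{ihp}\,d\nu(p)$, with $\nu$ a finite positive measure on
$\R$. We need two standard facts~\cite[\S\S2.3 and 7.1]{Lukacs}.
\begin{itemize}
\item[(R1)] If $n$ is even and $\psi$ is $C^n$ near $0$, then
$\int p^n\,d\nu<\infty$. Hence $\psi\in C^n(\R)$ and
$|\psi^{(n)}(h)|\le(-1)^{n/2}\psi^{(n)}(0)$.
\item[(R2)] If $\psi$ continues holomorphically from a neighbourhood of $0$ to
a neighbourhood of the segment $[-iy,iy]$, then $\int e^{y|p|}\,d\nu<\infty$.
Hence the integral continues $\psi$ to the strip $|\Im h|\le y$. If $\nu$ is
even, then $|\psi|\le\psi(iy)$ in this strip.
\end{itemize}
If $W_4\ge0$, Fourier inversion in~\eqref{eq:W} gives, for every $m\in\R$,
\begin{equation}\label{eq:phi}
  \phi(m,h):=\scal{F(m+h)}{F(m-h)}=\int e^{ihp}\,d\nu_m(p),
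\end{equation}
where $d\nu_m=\frac12W_4(m,p/2)\,dp$ is finite, positive and even.

\subsection{Complex extension}\label{sec:complex}

Suppose here that $W_4\ge0$ and that $V$ is real-analytic. Let
$\delta(x)\in(0,\infty]$ be the supremum of those $y$ for which $V$ continues
holomorphically to a neighbourhood of $[x-iy,x+iy]$. The function $\delta$ is
lower semicontinuous, and $V$ is holomorphic in the simply connected domain
\[
  \D:=\{x+iy:\ |y|<\delta(x)\}.
\]
Let $c(z,E)$ and $s(z,E)$ be the solutions of $g''=(V-E)g$ with Cauchy data
$(1,0)$ and $(0,1)$ at the origin. On compact subsets of $\D$ they are
$O(e^{C\sqrt E})$ for $E\ge1$. The formula
$F_t(z):=c(z,H)F_t(0)+s(z,H)F_t'(0)$ therefore defines a holomorphic solution
of~\eqref{eq:ODE} in $\D$. It agrees with the previous $F_t$ on $\R$, as one
sees by applying the spectral projections of $H$ on bounded intervals.

The function $h\mapsto\scal{F(m+h)}{F(m-\bar h)}$ is holomorphic. By (R2),
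\begin{equation}\label{eq:tilt}
  \scal{F(m+h+iy)}{F(m-h+iy)}=\int e^{ihp-yp}\,d\nu_m(p)
\end{equation}
for real $m,h,y$ such that $|y|<\delta$ on $[m-|h|,m+|h|]$. Set
\[
  \mu:=\norm F^2,\qquad U:=\log\mu,\qquad
  q:=\scal{F'}F/\mu=\tfrac12(U_x-iU_y).
\]
Since $\mu(x+iy)=\int\cosh(yp)\,d\nu_x(p)$, the function $U$ is smooth, and
\begin{equation}\label{eq:convex}
  U_{yy}\ge0,\qquad U_y\ge0\quad\text{for }y\ge0 .
\end{equation}
Finally we define, for $j\ge0$,
\[
  w_j:=H^jF'\otimes F-H^jF\otimes F',\qquad
  a_j:=\frac{\norm{H^jF}}{\norm F}\ge1,\qquad b_j:=\frac{\norm{w_j}}{\mu}.
\]
Thus $a_1$ measures the energy of $F(z)$, and $b_0$ the speed at which its
direction turns. A direct computation gives
\begin{equation}\label{eq:b0}
  b_0^2=2\norm{F'-qF}^2/\mu=2\bigl(\norm{F'}^2/\mu-|q|^2\bigr)
  =\tfrac12\Delta U .
\end{equation}

\section{One degree of freedom}

\subsection{Main results}\label{sec:main}

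\begin{theo}\label{theo:main}
Let $V\in L^1_{\rm loc}(\R)$ be real and bounded below, and let $\beta>0$.
Then $W_\beta\ge0$ on $\R^2$ if and only if $V$ coincides almost everywhere
with a polynomial of degree at most two.
\end{theo}

Sufficiency follows from~\eqref{eq:Mehler}. For necessity we normalize as
above and proceed in three stages.

\begin{prop}\label{prop:analytic}
If $W_4\ge0$, then $V$ is real-analytic, after modification on a null set.
\end{prop}

\begin{prop}\label{prop:entire}
If $W_4\ge0$ and $V$ is real-analytic, then $V$ is entire.
\end{prop}

\begin{prop}\label{prop:poly}
If $W_4\ge0$ and $V$ is entire, then $V$ is a polynomial of degree at most
four.
\end{prop}

Degree three is impossible because $V$ is bounded below. Degree four is
excluded by the case $d=1$ of Theorem~\ref{theo:quartic}, whose proof does not
use this section. These statements together give Theorem~\ref{theo:main}.

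For the rest of the section we assume $W_4\ge0$. The letters $C$ and $c$ stand
for positive constants that may change from line to line.

\subsection{Analyticity}

\begin{lemm}\label{lemm:smooth}
The functions $V$ and $F_t$, $t>0$, are of class $C^\infty$.
\end{lemm}

\begin{proof}
Suppose that all the $F_t$ are $C^n$, which is known for $n=1$. For
$0\le\chi\in C_c^\infty(\R)$, $\chi\ne0$, consider
$\Phi(h):=\int\chi(m)\phi(m,h)\,dm$. With $m-h$ as the variable of integration
we can differentiate $\Phi$ $n$ times. The result is a combination of the
integrals
\[
  \int\chi^{(n-j)}(m)\scal{F^{(j)}(m+h)}{F(m-h)}\,dm,\qquad j\le n .
\]
With $m+h$ as the variable, each of these can be differentiated $n$ more
times. So $\Phi\in C^{2n}$. By (R1), the function
$m\mapsto\int(1+p^{2n})\,d\nu_m$ is locally integrable. It dominates
$|\partial_h^j\phi(m,h)|$ for all $h$ and all $j\le2n$. Therefore
\[
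  g(x):=(e^{-4H}\chi)(x)=2\int\phi(m,x-m)\,\chi(2m-x)\,dm
\]
is of class $C^{2n}$. Moreover $g>0$, and
$(Hg)(x)=\scal{F(x)}{He^{-2H}\chi}$ is $C^n$. It follows that
$V=(g''+Hg)/g$ is $C^{n-1}$. By~\eqref{eq:ODE}, all the $F_t$ are $C^{n+1}$.
\end{proof}

The next lemma will also be applied on horizontal lines of $\D$. This is why
it allows a complex potential and keeps track of the constants.

\begin{lemm}\label{lemm:analytic}
For every $A\ge1$ there is $\rho_0>0$ with the following property. Let
$I=[x_0-L,x_0+L]$ with $L\le\frac12A^{-4}$. Let $v:I\to\C$ and $f:I\to L^2$ be
such that $v$ and $e^{H/4}f$ are $C^\infty$, and
\begin{enumerate}
\item[\rm(i)] $f''=(v-H)f$;
\item[\rm(ii)] $\norm f\ge1/A$ and $\norm{e^{H/4}f}+\norm{e^{H/4}f'}\le A$;
\item[\rm(iii)] for each interior point $m$, the function
$h\mapsto\scal{f(m+h)}{f(m-h)}$ is the restriction of the Fourier transform of
a finite positive measure.
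\end{enumerate}
Then $|v^{(k)}(x_0)|\le k!\,(\rho_0L)^{-k-2}$ for all $k\ge0$.
\end{lemm}

\begin{proof}
Write $f_n:=f^{(n)}/n!$ and $v_n:=v^{(n)}/n!$, and let $\eta(x)\le1$ be the
distance from $x$ to $\partial I$. Fix an even $N\ge2$ and put, for
$0<\rho\le1$,
\[
  X=X(\rho):=\max_{x\in I}\ \max_{2\le n\le N}\ (\rho\eta(x))^n|v_{n-2}(x)|,
  \qquad\xi:=X+\rho .
\]
We shall find $c_1\le1$ and $C_1$, depending only on $A$, such that
\begin{equation}\label{eq:boot}
  \xi\le c_1\quad\Longrightarrow\quad X\le C_1\xi^2 .
\end{equation}
This suffices. Indeed $X(\rho)$ is continuous and is $O(\rho^2)$ as
$\rho\to0$, while~\eqref{eq:boot} excludes $X(\rho)=\rho$ for
$\rho\le\rho_0:=\min(c_1/2,1/(8C_1))$. Hence $X(\rho_0)\le\rho_0\le1$ for
every $N$.

\emph{Step 1: bounds on $f$.} Fix an interior point $x$ and let
$r:=\rho\eta(x)$. By (i),
\[
  n(n-1)f_n=\sum_{k=0}^{n-2}v_{n-2-k}f_k-Hf_{n-2}.
\]
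Let $s_n:=1/(4n+4)$, $u_n:=r^n\norm{e^{s_nH}f_n(x)}$ and
$Y:=\max_{1\le n\le N}n^2u_n$. Then $u_0\le A$ and $u_1\le A\rho$. As
$s_{n-2}-s_n\ge1/(2n^2)$, the operator $He^{(s_n-s_{n-2})H}$ has norm at most
$n^2$. So for $2\le n\le N$,
\[
  r^n\bigl\lVert e^{s_nH}\bigl(n(n-1)f_n-v_{n-2}f\bigr)\bigr\rVert
  \le X\sum_{k=1}^{n-2}u_k+r^2n^2u_{n-2}\le2XY+\rho^2(9Y+4A).
\]
It follows that $Y\le A\rho+2AX+4XY+2\rho^2(9Y+4A)$, and so $Y\le C\xi$ if
$c_1$ is small. We have obtained, at the point $x$,
\begin{align}
  r^n\norm{f_n}&\le C\xi n^{-2} &&(1\le n\le N),\label{eq:fn}\\
  r^n\norm{n(n-1)f_n-v_{n-2}f}&\le C\xi^2 &&(2\le n\le N).\label{eq:top}
\end{align}

\emph{Step 2: even orders.} Let $2\le n\le N$ and
$J:=[x-\eta(x)/n,x+\eta(x)/n]$. On $J$ we have $(\eta(x)/\eta)^{n+1}\le8$. So
estimates of order at most $n+1$ can be used at all points of $J$ with the
same $r=\rho\eta(x)$, at the cost of a factor $8$.

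Suppose that $n$ is even. For $x'\in J$ apply (R1) to the function in (iii),
with $m=(x+x')/2$ and $h=(x-x')/2$, and expand both sides by Leibniz' rule.
The terms in which both factors are differentiated are controlled
by~\eqref{eq:fn} and $\sum_{0<k<n}k^{-2}(n-k)^{-2}\le Cn^{-2}$. This leaves
\[
  \bigl|\scal{f_n(x)}{f(x')}+\scal{f(x)}{f_n(x')}\bigr|
  \le2(-1)^{n/2}\Re\scal{f_n(m)}{f(m)}+C\xi^2n^{-2}r^{-n}.
\]
There is no absolute value on the right, so we can gain by averaging over
$x'\in J$. We have $nf_n=f_{n-1}'$ and
$n\scal{f_n}f=\scal{f_{n-1}}f'-\scal{f_{n-1}}{f_1}$. By~\eqref{eq:fn}, the
averages of $\scal{f(x)}{f_n(x')}$ and of $\scal{f_n(m)}{f(m)}$ are thus
bounded in modulus by $C(\xi\rho+\xi^2)n^{-2}r^{-n}$. If $f_J$ is the mean of
$f$ over $J$, we get
\[
  r^n|\scal{f_n(x)}{f_J}|\le C\xi^2n^{-2}.
\]
By (ii), $|\scal{f(x)}{f_J}|\ge A^{-2}-A^2L\ge\frac12A^{-2}$. Now
\eqref{eq:top} gives $r^n|v_{n-2}(x)|\le C\xi^2$.

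\emph{Step 3: odd orders.} Let $n$ be odd, so that $3\le n\le N-1$. Taylor's
formula gives
\begin{equation}\label{eq:Landau}
  |g'(x)|\le\sigma^{-1}\sup|g|+\tfrac12\sigma\sup|g''|,
\end{equation}
with suprema over $[x-\sigma,x+\sigma]$. Taking $g=v^{(n-3)}$ and
$\sigma=r/n$, and using Step~2 at the orders $n\pm1$, we find
\[
  r^n|v_{n-2}(x)|\le3r^{n-1}\sup_J|v_{n-3}|+r^{n+1}\sup_J|v_{n-1}|\le C\xi^2 .
\]
This proves~\eqref{eq:boot}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
By Lemma~\ref{lemm:smooth} and~\eqref{eq:phi}, Lemma~\ref{lemm:analytic}
applies to $f=F$ and $v=V$. The constants $A$ and $L$ can be chosen uniformly
for $x_0$ in a compact set.
\end{proof}

\subsection{Continuation to the plane}

The notation of \S\ref{sec:complex} is now available. For real $x$, put
\[
  \Gamma(x):=\bigl(\norm{e^HF(x)}+\norm{e^HF'(x)}\bigr)/\norm{F(x)}\ge1 .
\]

\begin{lemm}\label{lemm:vertical}
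Let $x+iy\in\D$ with $y\ge0$, and let $B:=2\Gamma(x)^2(1+y)e^{2y^2}$. Then for
all $j\ge0$,
\begin{gather}
  a_j(x+iy)\le B\,2^jj!,\qquad a_1(x+iy)\le C\log B,\label{eq:aj}\\
  b_j(x+iy)\le b_j(x)+2\int_0^ya_{j+1}(x+is)\,ds,\qquad
  b_j(x)\le2\Gamma(x)^2j!,\label{eq:bj}
\end{gather}
where $C$ is an absolute constant.
\end{lemm}

\begin{proof}
From $E^j\le j!\,e^E$ we get $a_j(x)\le\Gamma(x)j!$ and
$b_j(x)\le2\Gamma(x)^2j!$. By H\"older's inequality for the spectral measure
of $F(z)$, the sequence $a_j^{1/j}$ is non-decreasing. In particular
$a_1a_j\le a_{j+1}$.

When we differentiate $w_j$ and use~\eqref{eq:ODE}, the potential cancels:
\[
  w_j'=H^jF\otimes HF-H^{j+1}F\otimes F,\qquad
  \norm{w_j'}\le2a_{j+1}\mu .
\]
We integrate along the vertical segment and divide by $\mu(x+iy)$. Since $\mu$
is non-decreasing on this segment, we obtain~\eqref{eq:bj}. Next,
\[
  \partial_y(a_j^2)=2\mu^{-2}\Re\scal{iw_j}{H^jF\otimes F}\le2a_jb_j ,
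\]
so that $\partial_ya_j\le b_j$. Therefore
\[
  a_j(x+iy)\le2\Gamma(x)^2(1+y)\,j!+2\int_0^y(y-s)\,a_{j+1}(x+is)\,ds .
\]
We iterate this inequality $k$ times. The remainder is at most
$2^ky^{2k}\sup a_{j+k}/(2k)!$. It tends to $0$, because $e^HF$ is bounded on
the segment and hence $\sup a_{j+k}=O((j+k)!)$. Using
$(j+k)!\le2^{j+k}j!\,k!$ and $(2k)!\ge2^kk!^2$, we conclude that
\[
  a_j(x+iy)\le2\Gamma(x)^2(1+y)\sum_{k\ge0}\frac{(j+k)!\,2^ky^{2k}}{(2k)!}
  \le B\,2^jj! .
\]
Finally $a_1\le a_j^{1/j}\le2jB^{1/j}$, and we choose $j=\lceil\log B\rceil$.
\end{proof}

\begin{lemm}\label{lemm:nomin}
The function $\delta$ has no local minimum with a finite value.
\end{lemm}

\begin{proof}
Suppose that $\delta_0:=\delta(x_0)<\infty$ and that $\delta\ge\delta_0$ on
$I_4$, where $I_k:=[x_0-kL,x_0+kL]$. All the bounds below are uniform in
$y<\delta_0$. By Lemma~\ref{lemm:vertical}, \eqref{eq:convex}
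and~\eqref{eq:b0}, we have on $I_4\times[0,\delta_0)$
\begin{equation}\label{eq:rect}
  a_j+b_j\le C\,3^jj!,\qquad U_{xx}\le\Delta U\le C,\qquad U+C_0\ge1,
\end{equation}
for some constant $C_0$.

We first bound $U$ and $U_x$. The function
$\chi(x):=\cos^2\frac{\pi(x-x_0)}{8L}$ vanishes with its derivative on
$\partial I_4$, and $\chi''\ge-C\chi$. So
$G(y):=\int_{I_4}\chi\,(U+C_0)\,dx$ satisfies $G'\ge0$ and
\[
  G''=\int_{I_4}\chi\,\Delta U\,dx-\int_{I_4}\chi''\,(U+C_0)\,dx\le CG .
\]
Hence $G$ and $G'$ are bounded, that is, $U$ and $U_y$ are bounded in
$L^1(I_3)$. Since $U-Cx^2$ is concave in $x$, both $U$ and $U_x$ are bounded
on $I_2$.

We next bound $U_y$. Fix $y\in[\delta_0/2,\delta_0)$, write $f(x):=F(x+iy)$,
and omit $y$ from the arguments of $U_y$. On $I_2$ the norm $\norm f$ is
bounded above and below, and~\eqref{eq:b0} gives
\[
  f'=-\tfrac i2U_yf+O(1).
\]
Thus $f$ is uniformly Lipschitz up to a scalar factor of modulus one. So there
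is $\tau\in(0,L)$ such that $|\scal{f(x)}{f(x')}|\ge c$ for $x\in I_1$ and
$|x'-x|\le\tau$. Write $x=m+h$, $x'=m-h$, and differentiate~\eqref{eq:tilt} in
$h$. On the left we get
$-\frac i2(U_y(x)+U_y(x'))\scal{f(x)}{f(x')}+O(1)$. On the right we get a
number of modulus at most
\[
  \int|p|\cosh(yp)\,d\nu_m\le\int\Bigl(p\sinh(yp)+\frac1y\Bigr)d\nu_m
  \le C(1+U_y(m)).
\]
As $U_y(x')\ge0$, this yields $U_y(x)\le C(1+U_y(m))$. Averaging over $x'$ and
using the $L^1$ bound, we see that $U_y$ is bounded on $I_1$.

Consequently $\norm{f'}$ is bounded on $I_1$. From~\eqref{eq:rect} and
$\norm{H^jf'}\le b_j\norm f+a_j\norm{f'}$, so are $\norm{e^{H/4}f}$ and
$\norm{e^{H/4}f'}$. In view of~\eqref{eq:tilt}, Lemma~\ref{lemm:analytic}
applies near $x_0$ to $f$ and $v=V(\cdot+iy)$, with constants independent of
$y$. The radius of convergence of $V$ at $x_0+iy$ therefore stays bounded
below as $y\to\delta_0$. So $V$ continues past $x_0+i\delta_0$, and by
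symmetry past $x_0-i\delta_0$. This contradicts the definition of $\delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entire}]
Let $\delta_*:=\sup\delta$. We claim that $V'$ is meromorphic in the strip
$|\Im z|<\delta_*$.

Take $0<y_1<y_0<\delta_*$. Then $\delta>y_0$ on a compact interval $J$ of
positive length, with centre $m_0$. Fix $h_0\in\R$ and expand the
real-analytic function $\phi$ as $\phi(m,h)=\sum_nc_n(m)(h-h_0)^n$. The $c_n$
are holomorphic on a fixed complex disc about $m_0$, where
$|c_n|\le C^{n+1}$. On $J$, (R2) and Cauchy's inequalities give
$|c_n|\le Cy_0^{-n}$. By the two-constants theorem in the upper and lower
half-discs, $|c_n|\le Cy_1^{-n}$ on a smaller disc about $m_0$. So $\phi$ is
holomorphic for $m$ in this disc and $|h-h_0|<y_1$.

For real arguments, \eqref{eq:ODE} and the symmetry of $H$ give
$\partial_m\partial_h\phi=(V(m+h)-V(m-h))\phi$. Hence
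\[
  2V'(m+h)=(\partial_m+\partial_h)\frac{\partial_m\partial_h\phi}{\phi}.
\]
Setting $m=m_0$, we see that $V'$ is meromorphic in the disc of radius $y_1$
about the arbitrary real point $m_0+h_0$. The claim follows.

Thus $\delta(x)$ is the height of the lowest pole of $V'$ above $x$ in the
strip, or $\delta_*$ if there is none. Poles are isolated, so the real part of
any pole would be a local minimum of $\delta$. By Lemma~\ref{lemm:nomin} there
are no poles. Then $\delta$ is constant, and by the same lemma it is infinite.
\end{proof}

\subsection{Growth at infinity}

From now on $V$ is entire. We begin by bounding $\Gamma$ in terms of the size
of $V$ on the real axis.

\begin{lemm}\label{lemm:Harnack}
Let $G$ be a $C^2$ function on $[x-1/\lambda,x+1/\lambda]$ with values in a
real Hilbert space. If $\norm{G''}\le\lambda^2\norm G$ and
$\scal{G(x+1/\lambda)}{G(x-1/\lambda)}\ge0$, then
$\norm{G'(x)}\le5\lambda\norm{G(x)}$.
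\end{lemm}

\begin{proof}
We may take $x=0$ and $\lambda=1$. By Gronwall's inequality,
\[
  \norm{G(\pm1)\mp G'(0)}\le\varepsilon:=\norm{G(0)}\cosh1+\norm{G'(0)}(\sinh1-1).
\]
The sign condition means that $\norm{G(1)-G(-1)}\le\norm{G(1)+G(-1)}$. Hence
$\norm{G'(0)}\le2\varepsilon\le3.1\norm{G(0)}+0.36\norm{G'(0)}$.
\end{proof}

\begin{lemm}\label{lemm:size}
Let $R\ge3$ and $\Lambda\ge1$ be such that $V(x)\le\Lambda^2$ for real
$|x|\le R+1/\Lambda$. Then for $y\ge0$,
\begin{align*}
  a_1(x+iy)&\le C(R\Lambda+y^2)&&\text{if }|x|\le R,\\
  b_0(x+iy)&\le C(1+y)(R\Lambda+y^2)&&\text{if }|x|\le R-1,
\end{align*}
where $C$ depends only on $V$.
\end{lemm}

\begin{proof}
Fix a smooth $\chi\ge0$, $\chi\ne0$, supported in $[-1,1]$. The function
$u:=H^{-1}\chi$ is continuous and strictly positive, so $\chi\le Au$ for some
$A$. Then $\frac d{dt}e^{-tH}u=-e^{-tH}\chi\ge-Ae^{-tH}u$, and therefore
\[
  \norm u\,\norm{F(x)}\ge(e^{-2H}u)(x)\ge e^{-2A}u(x).
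\]
Outside $[-1,1]$ we have $u''=Vu$. Lemma~\ref{lemm:Harnack} gives
$|u'|\le5\Lambda u$ for $2\le|x|\le R$. Thus
$\norm{F(x)}\ge ce^{-5R\Lambda}$ for $|x|\le R$.

By~\eqref{eq:F}, we have $\norm{F_1}\le1$ and $\norm{F_1''}\le2\Lambda^2$ for
$|x|\le R+1/\Lambda$. So~\eqref{eq:Landau} gives $\norm{F_1'}\le2\Lambda$ for
$|x|\le R$. Hence $\log\Gamma(x)\le CR\Lambda$ there, and the first estimate
follows from~\eqref{eq:aj}.

In particular $\norm{F''}\le(CR\Lambda)^2\norm F$ on $[-R,R]$. Since $K_4>0$,
Lemma~\ref{lemm:Harnack} applies to $F$ and gives $b_0(x)\le CR\Lambda$ for
$|x|\le R-1$. The second estimate now follows from~\eqref{eq:bj}.
\end{proof}

Where $|V|$ is much larger than $a_1$, the operator $H$ can be neglected
in~\eqref{eq:ODE}. We make this precise along sequences.

\begin{defi}
Let $|\omega|=1$. A sequence $z_k\in\C$ is \emph{admissible with phase
$\omega$} if, with $\lambda_k:=|V(z_k)|^{1/2}$, we have
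$\lambda_k\Im z_k\to+\infty$ and, locally uniformly in $t\in\R$,
\[
  \lambda_k^{-2}V(z_k+it/\lambda_k)\to\omega,\qquad
  \lambda_k^{-2}a_1(z_k+it/\lambda_k)\to0 .
\]
\end{defi}

\begin{lemm}\label{lemm:blowup}
For such a sequence, $U_y(z_k)/\lambda_k\to2|\Im\sqrt\omega|$. If in addition
$b_0(z_k)/\lambda_k\to0$, then $q(z_k)^2/V(z_k)\to1$.
\end{lemm}

\begin{proof}
Write $-\omega=\kappa^2$ with $\kappa=\sigma+i\tau$ and
$\sigma=|\Im\sqrt\omega|$. Let $f_k(t)$ be the positive multiple of
$F(z_k+it/\lambda_k)$ for which $\norm{f_k(0)}^2+\norm{f_k'(0)}^2=1$. Define
vectors $P_k,Q_k$ by $f_k(0)=P_k+Q_k$ and $f_k'(0)=\kappa(P_k-Q_k)$. Since
$f_k''=\kappa^2f_k+o(\norm{f_k})$, Gronwall's inequality gives
\[
  f_k(t)=e^{\kappa t}P_k+e^{-\kappa t}Q_k+o(1).
\]
It is enough to consider subsequences along which $\norm{P_k}^2$,
$\norm{Q_k}^2$ and $\scal{P_k}{Q_k}$ have limits $A$, $B$ and $\gamma$. Then
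$A+B=\frac12$, $|\gamma|^2\le AB$, and
\[
  \norm{f_k(t)}^2\to Ae^{2\sigma t}+Be^{-2\sigma t}+2\Re(\gamma e^{2i\tau t}).
\]
By~\eqref{eq:convex}, this limit is non-decreasing on the whole line. If
$\sigma>0$, this forces $B=0$, and so $\gamma=0$. If $\sigma=0$, the limit is
periodic, and again $\gamma=0$. In both cases $\norm{f_k(0)}^2$ and
$\norm{f_k'(0)}^2$ tend to $\frac12$. Using~\eqref{eq:b0}, we get
\[
  iq(z_k)/\lambda_k\to2(A-B)\kappa,\qquad
  b_0(z_k)^2/\lambda_k^2\to2-8(A-B)^2 .
\]
The first assertion follows because $\Re(iq)=U_y/2$ and
$2(A-B)\sigma=\sigma$. Under the additional hypothesis $2(A-B)=\pm1$, which
gives the second.
\end{proof}

Since $U_y$ is non-decreasing in $y$, the lemma has the following consequence.
\begin{itemize}
\item[$(*)$] There are no admissible sequences $z_k$, with phase $-1$, and
$z_k'$, with phase $1$, such that $z_k'$ lies vertically above $z_k$ and
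$V(z_k')=O(|V(z_k)|)$.
\end{itemize}

To use this for a transcendental function $V(z)=\sum_jc_jz^j$, we need points
near which $V$ looks like an exponential. Let $M(r)$ be its maximum modulus,
$\mt(r):=\max_j|c_j|r^j$ its maximal term, and $n(r)$ the largest index at
which this maximum is attained. Then $\mt(r)\le M(r)\le2\mt(2r)$. The function
$\log\mt$ is convex in $\log r$, with right derivative $n(r)\to\infty$. We
quote the following from Hayman's survey~\cite{Hayman}.

\begin{theoWV}
Let $V$ be transcendental and entire, and choose $z_r$ with $|z_r|=r$ and
$|V(z_r)|=M(r)$. As $r\to\infty$ outside a set of finite logarithmic measure,
$n(r)\le(\log M(r))^2$ and $V(z_re^{\zeta/n(r)})/V(z_r)\to e^\zeta$ locally
uniformly in $\zeta\in\C$.
\end{theoWV}

\begin{lemm}\label{lemm:points}
Let $V$ be transcendental. There are points $z_k=r_ke^{i\theta_k}$ with
$r_k\to\infty$ and $\theta_k\to\theta$, integers $n_k\to\infty$ with
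$n_k\le(\log M(r_k))^2$, and a number $\gamma\ne0$, such that
\begin{equation}\label{eq:exp}
  V(z_k+\zeta r_k/n_k)/M(r_k)\to\gamma\exp(e^{-i\theta}\zeta)
\end{equation}
locally uniformly in $\C$, and such that either $\cos\theta\ne0$ or
$r_k^4M(r_k/4)=o(M(r_k))$.
\end{lemm}

\begin{proof}
Suppose first that $n(er)-n(r/e)\to\infty$. Then $n(r)/\log r\to\infty$, so
\[
  M(r/4)\le2\mt(r/2)\le2^{1-n(r/2)}\mt(r)=o(r^{-4}M(r)).
\]
The Wiman--Valiron theorem gives~\eqref{eq:exp} along a suitable sequence.

Otherwise $n(er_k)-n(r_k/e)\le A$ for some $A$ and some $r_k\to\infty$. Put
$n_k:=n(r_k)$. Then $\mt(e^{\pm1}r_k)\le e^{A\pm n_k}\mt(r_k)$. This implies
$n_k\le A+\log M(r_k)$ for large $k$, and also
\[
  |c_j|r_k^j\le e^{A-|j-n_k|}M(r_k)\qquad(j\ge0).
\]
So the functions $w^{-n_k}V(r_kw)/M(r_k)$ are locally bounded in the annulus
$1/e<|w|<e$, and their maximum modulus on the unit circle is $1$. A
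subsequence converges to a holomorphic $G\not\equiv0$. Choose
$\theta\in(0,\pi/2)$ with $G(e^{i\theta})\ne0$, and let
$z_k:=r_ke^{i\theta}$. Then~\eqref{eq:exp} holds along any further subsequence
for which $e^{in_k\theta}$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Suppose that $V$ is transcendental, and apply Lemma~\ref{lemm:points}. We may
pass to a subsequence, replace $z_k$ by $\bar z_k$, and replace $V(z)$ by
$V(-z)$. So we can assume that $0\le\theta_k\le\pi/2$. Write $M_k:=M(r_k)$,
which grows faster than any power of $r_k$, and
$Z_k(\zeta):=z_k+\zeta r_k/n_k$.

Let $\zeta_k\to\zeta$, with $\Re\zeta_k\le-1$ and $\Im\zeta_k\ge1$. We claim
that $Z_k(\zeta_k)$ is admissible, its phase being that of
$\gamma\exp(e^{-i\theta}\zeta)$. Indeed $\lambda_k$ is comparable to
$M_k^{1/2}$, so $\lambda_kr_k/n_k\to\infty$. This gives the conditions on the
imaginary part and, by~\eqref{eq:exp}, on $V$. For large $k$,
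Lemma~\ref{lemm:size} applies with $R=r_k-r_k/n_k$ and $\Lambda=M_k^{1/2}$. It
gives $a_1\le C(r_kM_k^{1/2}+r_k^2)=o(M_k)$ at the points concerned, which
proves the claim.

If $\cos\theta\ne0$, the argument of $\gamma\exp(e^{-i\theta}\zeta)$ on the
line $\zeta=-1+it$ is $t\cos\theta+\text{const}$. So there are $1\le t<t'$ at
which the phases are $-1$ and $1$ respectively. This contradicts $(*)$.

If $\theta=\pi/2$, consider the horizontal segment $\zeta=s+i$,
$-1-4\pi\le s\le-1$. On it $\Re Z_k(\zeta)=o(r_k)$. By Lemma~\ref{lemm:size}
with $R=r_k/5$ and $\Lambda^2=M(r_k/4)$,
\[
  b_0(Z_k(\zeta))\le C\bigl(r_k^2M(r_k/4)^{1/2}+r_k^3\bigr)=o(M_k^{1/2}).
\]
We apply Lemma~\ref{lemm:blowup} along arbitrary convergent sequences of
values of $s$. This shows that $q(Z_k(s+i))^2/M_k\to\gamma e^{1-is}$ uniformly
in $s$. Since $q$ is continuous,
\[
  M_k^{-1/2}q(Z_k(s+i))=\pm\sqrt{\gamma e}\;e^{-is/2}+o(1),
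\]
with a sign that does not depend on $s$. As $s$ runs over an interval of
length $4\pi$, the imaginary part of the right side takes positive values. But
$\Im q=-U_y/2\le0$. This contradiction shows that $V$ is a polynomial.

Its degree $N$ is even and its leading coefficient is positive. If $N\ge6$,
let
\[
  z_k:=k\bigl(1+i\tan\tfrac\pi N\bigr),\qquad
  z_k':=k\bigl(1+i\tan\tfrac{2\pi}N\bigr).
\]
Near these points $|V|$ is comparable to $k^N$, whereas
$a_1=O(k^{1+N/2})=o(k^N)$ by Lemma~\ref{lemm:size}. So both sequences are
admissible, with phases $-1$ and $1$. This contradicts $(*)$.
\end{proof}

\section{Several degrees of freedom}\label{sec:several}

\subsection{A quartic oscillator and its environment}

We now let $d\ge1$ and $\beta>0$ be arbitrary, and write
$x=(x_1,x')\in\R\times\R^{d-1}$. When $d=1$, the variable $x'$ and the
integrals over it are to be omitted.

\begin{theo}\label{theo:quartic}
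Let $V$ be a real polynomial on $\R^d$ that tends to $+\infty$ at infinity and
has the form
\[
  V(x)=v(x_1)+x_1\ell(x')+V_0(x'),
\]
where $v$ has degree four and $\ell$ is affine. Then $W_\beta$ takes negative
values for every $\beta>0$.
\end{theo}

This covers $V(x)=\sum_jg_jx_j^4+Q(x)$ with $g_j>0$ and $Q$ any polynomial of
degree two, that is, all finite $\varphi^4$ lattices. It also covers a quartic
single or double well coupled to a finite harmonic bath.

\begin{proof}
After translating $x_1$ and adding a constant, we may assume that
$v(x_1)=\alpha x_1^4+\alpha'x_1^2$ with $\alpha>0$, and that $V\ge1$. Then
$V_0=V(0,\cdot)\ge1$. Suppose that $W_\beta\ge0$. The function
\[
  \Phi(h):=\int_{|x'|\le1}K_\beta\bigl((h,x'),(-h,x')\bigr)\,dx'
\]
is then the Fourier transform of a finite, positive and even measure.
By~\eqref{eq:Gauss}, $0<\Phi(h)\le Ce^{-h^2/\beta}$ on $\R$. We shall prove
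that $\Phi$ is entire and that
\begin{equation}\label{eq:slow}
  \log\Phi(iT)\le CT\log T\qquad(T\ge2).
\end{equation}

Let us first see that this is impossible. By (R2), $|\Phi|\le\Phi(iT)$ in the
strip $0\le\Im h\le T$. The harmonic measure of this strip at $iT/2$ has
density $(2T\cosh(\pi s/T))^{-1}$ on each edge, where $s=\Re h$. Since
$\log|\Phi|$ is subharmonic and bounded above,
\[
  \log\Phi(0)\le\log\Phi(iT/2)\le\tfrac12\log\Phi(iT)+C-cT^2 ,
\]
which contradicts~\eqref{eq:slow} for large $T$.

Let $(\psi_k)$ be a real orthonormal basis of eigenfunctions of $H$, with
eigenvalues $E_k\ge1$. Fix one of them, $\psi$, with eigenvalue $E$. Treating
$x_1$ as a parameter and $y$ as time, let $u(x_1,y,x')$ be the smooth solution
of the linear wave equation
\[
  u_{yy}-\Delta_{x'}u+\bigl(V(x_1+iy,x')-E\bigr)u=0,\qquad
  u|_{y=0}=\psi,\quad u_y|_{y=0}=i\partial_1\psi .
\]
The function $(\partial_1+i\partial_y)u$ solves the same equation, and its
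Cauchy data vanish because $H\psi=E\psi$. So it is zero, and
$u=u(x_1+iy,x')$ is an entire extension of $\psi$ in the first variable. In
particular $u(\bar z,x')=\overline{u(z,x')}$.

Let $T\ge2$, $|x_1|\le T$ and $0\le y\le T$. For a smooth real function
$P(y,x')\ge1$, set $S:=P+E-V(x_1+iy,x')$ and
\[
  \mathcal E(y):=\int_{|x'|\le T+1-y}
  \bigl(|u_y|^2+|\nabla_{x'}u|^2+P|u|^2\bigr)\,dx' .
\]
The equation reads $u_{yy}-\Delta_{x'}u+Pu=Su$. The usual energy identity on a
shrinking cone gives
\begin{equation}\label{eq:energy}
  \mathcal E'(y)\le\mathcal E(y)\sup_{|x'|\le T+1}
  \Bigl(\frac{|P_y|}P+\frac{|S|}{\sqrt P}\Bigr).
\end{equation}
Let $\mathcal B\subset\R^d$ be the ball of radius $2T+3$ about the origin. For
both choices of $P$ made below, interior elliptic estimates and the trace
theorem give $\mathcal E(0)\le C(TE)^C\int_{\mathcal B}\psi^2$. Note also that
\begin{equation}\label{eq:sum}
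  \sum_ke^{-\beta E_k/2}\int_{\mathcal B}\psi_k^2
  =\int_{\mathcal B}K_{\beta/2}(x,x)\,dx\le CT^d .
\end{equation}

We first choose $P=E$. The supremum in~\eqref{eq:energy} is then at most
$C_T\sqrt E$. By~\eqref{eq:sum}, the series
\[
  \Phi(h)=\sum_ke^{-\beta E_k}\int_{|x'|\le1}u_k(h,x')\,u_k(-h,x')\,dx'
\]
converges locally uniformly in $\C$. So $\Phi$ is entire.

For $x_1=0$ the quartic term of $V(iy,x')$ is positive, and we can include it
in the energy. Choose
\[
  P:=\alpha y^4-\alpha'y^2+C_0+V_0(x')+E,
\]
with $C_0$ so large that $P\ge c(1+y)^4+E$. Then $S=C_0+2E-iy\ell(x')$, and
the supremum in~\eqref{eq:energy} is at most
\[
  \frac{CT}{1+y}+\frac{CE}{y^2+\sqrt E}.
\]
Its integral over $[0,T]$ is at most $C(T\log T+E^{3/4})$. Therefore
\[
  \Phi(iT)=\sum_ke^{-\beta E_k}\int_{|x'|\le1}|u_k(iT,x')|^2\,dx'
  \le e^{CT\log T}\sum_ke^{-\beta E_k+CE_k^{3/4}}\int_{\mathcal B}\psi_k^2 .
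\]
Together with~\eqref{eq:sum}, this proves~\eqref{eq:slow}.
\end{proof}

\subsection{General potentials}

We expect Theorem~\ref{theo:main} to hold in every dimension, but we have not
proved it. For $d\ge2$ the Schr\"odinger equation controls only the divergence
of $\nabla F\otimes F-F\otimes\nabla F$, and the proof of
Lemma~\ref{lemm:vertical} does not carry over. Both theorems are also
qualitative: they do not say how fast the negative part of $W_\beta$ decreases
as $\beta\to0$.

\begin{thebibliography}{99}

\bibitem{AJN} L. Amour, L. Jager and J. Nourrigat, `The Weyl symbol of
Schr\"odinger semigroups', arXiv:1312.4337.

\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra and E. Tang, `High-temperature
Gibbs states are unentangled and efficiently preparable', \emph{Proc. 65th
IEEE Symposium on Foundations of Computer Science} (2024).

\bibitem{BW} T. Br\"ocker and R. F. Werner, `Mixed states with positive Wigner
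functions', \emph{J. Math. Phys.} 36 (1995) 62--75.

\bibitem{Cerf} N. J. Cerf, U. Chabaud, J. Davis, N. C. Dias, J. N. Prata and
Z. Van Herstraeten, `Characterising the sets of quantum states with
non-negative Wigner function', arXiv:2512.14820.

\bibitem{DK} L. Di\'osi and C. Kiefer, `Exact positivity of the Wigner and
P-functions of a Markovian open system', \emph{J. Phys. A} 35 (2002)
2675--2683.

\bibitem{Friedman} A. Friedman, `On the regularity of the solutions of
nonlinear elliptic and parabolic systems of partial differential equations',
\emph{J. Math. Mech.} 7 (1958) 43--59.

\bibitem{Garabedian} P. R. Garabedian, \emph{Partial differential equations}
(Wiley, New York, 1964).

\bibitem{GO} M. Gil de Oliveira and A. M. Ozorio de Almeida, `Semiclassical
approximation of the Wigner function for the canonical ensemble',
arXiv:2307.16613.

\bibitem{Hayman} W. K. Hayman, `The local growth of power series: a survey of
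the Wiman--Valiron method', \emph{Canad. Math. Bull.} 17 (1974) 317--358.

\bibitem{Hudson} R. L. Hudson, `When is the Wigner quasi-probability density
non-negative?', \emph{Rep. Math. Phys.} 6 (1974) 249--252.

\bibitem{Janssen} A. J. E. M. Janssen, `A note on Hudson's theorem about
functions with nonnegative Wigner distributions', \emph{SIAM J. Math. Anal.}
15 (1984) 170--176.

\bibitem{LO} Yu. V. Linnik and I. V. Ostrovskii, \emph{Decomposition of random
variables and vectors} (Amer. Math. Soc., Providence, 1977).

\bibitem{Liu} Y. Liu, T. Van Vu, F. van Wijland and H. Hayakawa, `Quantization
breaks classical Mpemba constraints', arXiv:2611.15349.

\bibitem{Lukacs} E. Lukacs, \emph{Characteristic functions}, 2nd edn (Griffin,
London, 1970).

\bibitem{MKC} A. Mandilara, E. Karpov and N. J. Cerf, `Extending Hudson's
theorem to mixed quantum states', \emph{Phys. Rev. A} 79 (2009) 062302.

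\bibitem{RCTJ} A. Ramkumar, Y. Cai, Y. Tong and J. Jiang, `High-temperature
fermionic Gibbs states are mixtures of Gaussian states', arXiv:2505.09730.

\bibitem{Simon} B. Simon, `Schr\"odinger semigroups', \emph{Bull. Amer. Math.
Soc.} 7 (1982) 447--526.

\bibitem{SC} F. Soto and P. Claverie, `When is the Wigner function of
multidimensional systems nonnegative?', \emph{J. Math. Phys.} 24 (1983)
97--100.

\bibitem{Wigner} E. Wigner, `On the quantum correction for thermodynamic
equilibrium', \emph{Phys. Rev.} 40 (1932) 749--759.

\end{thebibliography}

\end{document}
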